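\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Pf}{\noindent{\em Proof.}\ }
\newcommand{\fin}{\hfill$\Box$\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\bL}{\bar\Lambda}
\newcommand{\cC}{{\cal C}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cV}{{\cal V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Range of the interaction and symmetry breaking with energy gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an array of charged rotors (Josephson array) in $d\geq 3$ dimensions, we determine which repulsive potentials allow the $U(1)$ symmetry to be broken with an energy gap. At small but fixed charge the ground state is ordered, and the gap in a cube of side $N$ is of order $N^{-1}\hat\cV(1/N)^{1/2}$, with $\hat\cV$ the Fourier transform of the potential. The gap survives the thermodynamic limit, and the Noether relation between symmetry and charge fails, exactly when the potential has a Coulomb tail. For the lattice Coulomb potential the gap equals the plasma frequency, up to a small relative error independent of the volume. The results follow from a criterion for the validity of the harmonic approximation which holds on every finite network, with arbitrary couplings and background charges. The proof rests on a matrix maximum principle for the ground state, and uses neither expansions nor reflection positivity.
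\end{abstract}

\section{Introduction}

The Goldstone theorem excludes an energy gap when a continuous symmetry is spontaneously broken. Superconductors are expected to show both, and since the work of Anderson~\cite{And} the exception has been attributed to the long range of the Coulomb force.

The hypothesis which should fail is the relation between the symmetry and its charge. If $Q_R(t)$ is the charge at time $t$ in a region of size $R$, the theorem requires that the variation of an order parameter $A$ be given by
\begin{equation}\label{noether}
\la \delta A\ra=i\lim_{R\to\infty}\la\,[\,Q_R(t),A\,]\,\ra\qquad\mbox{for all } t .
\end{equation}
For $t=0$ this is kinematics. For $t\neq0$ it depends on how far the dynamics spreads $A$. Morchio and Strocchi~\cite{MS} traced the Higgs mechanism to the time dependence of the right hand side. In their Sect.\,7 they ask for a characterization of the dynamics for which eq.\,(\ref{noether}) fails and a broken symmetry may come with a gap. Following Swieca~\cite{Sw}, and arguing order by order in time, they indicate $|x|^{-1}$ as the critical decay of the potential in three dimensions.

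An answer has two parts. One must show that the gap closes for faster decays; this follows from sum rules (for short range forces see~\cite{Sw,LPW}). One must also show that at the critical decay the symmetry is broken and the {\em whole} spectrum has a gap, uniformly in the volume. This is the difficult part, since sum rules only constrain the states which couple to the charge density.

The earlier results closest to the second part are the following. The plasmon has been related to symmetry breaking in~\cite{MS86} and, in soluble Bose gases, in~\cite{MV}. For the lattice abelian Higgs model, whose action is local, a gap and an order parameter were obtained in~\cite{BBIJ,KK}. For Bose gases one knows the ground state energy of the dense charged gas~\cite{LS}, the spectrum in the mean field limit~\cite{Sei} and, recently, condensation of dilute hard spheres~\cite{OAI}. For rotors with on-site interaction and no background charge, order in the ground state follows from reflection positivity~\cite{WPS}. We know of no published proof of order together with a uniform gap for a non-soluble system with instantaneous Coulomb interaction.

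The aim of this paper is to answer the question for the standard phase model of a charged superconductor~\cite{FG,FZ}. There are two obstacles. The Josephson energy is periodic, so that there are vortices and convexity is not available. Moreover, even in the harmonic approximation the current correlations of a Coulomb system decay only like $|x|^{-d}$, so that the usual expansions for gapped systems do not apply.

In Sect.\,2 we state the general result: {\em on any finite network, if the harmonic fluctuations of the phases are small, in the sense of one matrix inequality, then the exact ground state is ordered and the exact gap is at least the harmonic one, up to a small relative error}. The constants are absolute. The proof is given in Sects.\,3--5.

In Sect.\,6 we apply it to the Coulomb interaction: {\em the gap is the plasma frequency, and the charge commutator oscillates with that frequency, however large the region which contains the charge}. The errors are small and independent of the volume.

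In Sect.\,7 we consider general potentials on ${\mathbb Z}^d$, $d\geq3$, and obtain the characterization: {\em the ordered ground state has a gap in the thermodynamic limit if and only if $|k|^2\hat\cV(k)$ does not vanish as $k\to0$, and this is also the condition for the time dependence of the charge commutator}.

\section{Symmetries and charges in Josephson networks}

Let $\Lambda$ be a finite set of sites, $o$ one further site and $\bL=\Lambda\cup\{o\}$. Each $x\in\Lambda$ carries a phase $\theta_x\in{\mathbb R}/2\pi{\mathbb Z}$ and an integer charge $n_x=-i\,\partial/\partial\theta_x$, and $\theta_o=0$. The Hamiltonian is
\begin{equation}\label{H}
H=U(n)-\sum_{\{u,v\}\subset\bL}J_{uv}\cos(\theta_u-\theta_v),\qquad
U(n)=\tfrac12\,(n-\rho,V(n-\rho)).
\end{equation}
Here $V$ is a real positive definite matrix on $\Lambda$, the background charge $\rho\in{\mathbb R}^\Lambda$ is arbitrary, and $J_{uv}=J_{vu}\geq0$. The pairs with $J_{uv}>0$, called bonds, are assumed to connect $\bL$.

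The charge obeys the continuity equation $\dot n_x=-\sum_vJ_{xv}\sin(\theta_x-\theta_v)$, associated with the rotations of the phases. The condition $\theta_o=0$ may be read as a boundary condition which selects a direction. Alternatively, one may promote $\theta_o$ to a dynamical variable. The Hamiltonian is then exactly $U(1)$ invariant, and eq.\,(\ref{H}) is its restriction to any sector of fixed total charge.

We work in the charge representation $\ell^2({\mathbb Z}^\Lambda)$, where $e^{i\theta_x}$ is a shift. $H$ has compact resolvent and $e^{-tH}$ has a strictly positive kernel. Hence there is a unique normalized ground state $\psi>0$. We denote by $E_0$ its energy, by $\la\cdot\ra$ its expectations and by $\gamma$ the distance from $E_0$ to the next eigenvalue. All eigenfunctions decay faster than any power of $|n|$, as one sees by iterating the eigenvalue equation.

The harmonic approximation to $H$ is $\frac12(n,Vn)+\frac12(\theta,L\theta)$, where
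$$(a,La)=\sum_{\{u,v\}}J_{uv}(a_u-a_v)^2,\qquad a_o=0 .$$
Its frequencies are the eigenvalues of $\Omega=(L^{1/2}VL^{1/2})^{1/2}$, and we call $\omega$ the lowest one. Its ground state is $e^{-(n,Bn)/2}$, with $B=L^{-1/2}\Omega L^{-1/2}$, and in it the phases have covariance $B/2$. One has
\begin{equation}\label{B}
BLB=V,\qquad V\geq\omega B .
\end{equation}
Inequalities between matrices are always meant for the quadratic forms. We write $X\circ Y$ for the entrywise product. By Schur's theorem, $X\circ Y\geq0$ if $X,Y\geq0$.

\begin{Theorem}\label{main}
Suppose that, for some $0<\eps\leq1/10$,
\begin{equation}\label{G}
B\circ V\leq\eps^2\,V .
\end{equation}
Then, for every background charge $\rho$,

i) $\la\cos(\theta_u-\theta_v)\ra\geq1-2\eps$ for all $u,v\in\bL$; in particular $\la\cos\theta_x\ra\geq1-2\eps$;

ii) $\gamma\geq(1-8\eps)\,\omega$.
\end{Theorem}

Condition (\ref{G}) is a Ginzburg criterion. Its diagonal part is $B_{xx}\leq\eps^2$, the smallness of the harmonic fluctuations of each phase. It involves neither $\rho$ nor the number of sites.\footnote{For an on-site interaction $V=U_0{\bf 1}$ it reduces to $U_0^{1/2}\max_x(L^{-1/2})_{xx}\leq\eps^2$.}

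In Sects.\,3--5 we assume eq.\,(\ref{G}). There, the constants $C$ may depend on the network; they do not enter the final bounds.

\section{Second differences of the wave function}

For particles in a convex potential the ground state is log-concave, and this leads to a bound on the gap~\cite{BL}. We look for a substitute in the charge representation, where $U$ is convex but the variables are discrete.

Let $\delta_x$ be the unit vectors of ${\mathbb Z}^\Lambda$, and $\delta_o=0$. To a positive function $\psi$ we associate the matrices
\begin{equation}\label{M}
M_{xy}(n)=\frac{\psi(n+\delta_x+\delta_y)\,\psi(n)}{\psi(n+\delta_x)\,\psi(n+\delta_y)},\qquad K_{xy}=1-M_{xy}.
\end{equation}
We also put
\begin{equation}\label{S}
P=B/\eps,\qquad\Gamma_{xy}=1+P_{xy},\qquad S_{xy}=\Gamma_{xy}M_{xy}-1 .
\end{equation}
These are matrices on $\Lambda$. When the index $o$ occurs, the entries of $K,S,P$ and the components of all vectors are $0$, and the entries of $M,\Gamma$ are $1$.

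Regarding $M$ and $S=P-\Gamma\circ K$ as functions of a symmetric matrix $K$, we define
$$\cC=\{K:\ K\geq0,\ S\geq0\}.$$
This set is closed and convex, it contains $0$, and small positive multiples of the identity lie in its interior. We shall prove that the ground state has $K(n)\in\cC$ for every $n$.\footnote{$K\geq0$ says that the matrix $\psi(n+\delta_u+\delta_v)$, $u,v\in\bL$, has only one positive eigenvalue. This is the basic property of Lorentzian, or completely log-concave, polynomials~\cite{BH,ALOV}. Its stability under the hopping terms is an infinitesimal form of the lemma on sums in~\cite{ALOV}; a related fact for exclusion processes is in~\cite{BBL}. A long range potential does not preserve this property by itself, and the role of the second condition $S\geq0$ is to control the loss.}

By eqs.\,(\ref{B}), (\ref{G}),
\begin{equation}\label{P}
PLP=\eps^{-2}V,\qquad P\circ V\leq\eps V,\qquad P_{xx}\leq\eps .
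\end{equation}
If $K\in\cC$, then $K+S=P-P\circ K\leq P$. Thus $K,S\leq P$, their entries are at most $\eps$ in modulus, and by Schur's theorem
\begin{equation}\label{VM}
K\circ V\leq\eps V,\qquad V\circ M\geq(1-\eps)V,\qquad\Gamma\circ V\circ M\leq(1+\eps)V .
\end{equation}

We now derive the equation of motion of $K$ in imaginary time. The letter $c=(u,v)$ denotes an oriented bond, $n+c$ stands for $n+\delta_u-\delta_v$, and $X^c$ for $X(n+c)$; the argument $n$ is omitted. Put
$$r_c=\frac{J_{uv}}2\,\frac{\psi(n+c)}{\psi(n)},\qquad\bar r=\sum_cr_c .$$
Then $\partial_t\psi=-H\psi$ reads $\partial_t\log\psi=\bar r-U$. For later use we allow $U$ to be any function here, and set
$$W_{xy}=U(n+\delta_x+\delta_y)-U(n+\delta_x)-U(n+\delta_y)+U(n).$$
For eq.\,(\ref{H}), $W=V$. Direct substitution of eq.\,(\ref{M}) gives
\begin{equation}\label{rates}
r_c(n+\delta_x)=r_cD_c(x),\qquad r_c(n+\delta_x+\delta_y)=r_cD_c(x)D_c(y)\,M^c_{xy}/M_{xy},
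\end{equation}
where
\begin{equation}\label{D}
D_c(x)=M_{ux}/M^c_{vx}.
\end{equation}
We regard $D_c$ as a diagonal matrix, and introduce the vector $\eta_c(x)=D_c(x)-1$ and the operation
$$T_c[X]=D_cX^cD_c-D_cX-XD_c+X .$$
Taking second differences of $\partial_t\log\psi=\bar r-U$, one finds $\partial_tM=\sum_cr_cT_c[M]-W\circ M$. The operation $T_c$ commutes with the entrywise product by $\Gamma$, and maps the matrix with all entries $1$ to $\eta_c\eta_c^T$. Therefore
\begin{eqnarray}
\partial_tK&=&\Phi\ \equiv\ \sum_cr_c\big(T_c[K]-\eta_c\eta_c^T\big)+W\circ M,\label{Kdot}\\
\partial_tS&=&-\Gamma\circ\Phi\ =\ \sum_cr_c\big(T_c[S]+\eta_c\eta_c^T\big)-\Gamma\circ W\circ M.\label{Sdot}
\end{eqnarray}

The rates $r_c$ are unbounded, and a single rate may be very small. All we shall use is
\begin{equation}\label{R}
r_{(u,v)}+r_{(v,u)}\geq(1-2\eps)\,J_{uv}.
\end{equation}
This holds, with room to spare, if $K(n)\in\cC$ for all $n$. Indeed, for any $u,v\in\bL$, the inequality between arithmetic and geometric means gives
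\begin{equation}\label{mean}
\frac{\psi(n+\delta_u-\delta_v)+\psi(n-\delta_u+\delta_v)}{2\,\psi(n)}\geq
\frac{\sqrt{M_{uu}M_{vv}}}{M_{uv}}\,(n-\delta_u-\delta_v)\geq\frac{1-\eps}{1+\eps}>1-2\eps .
\end{equation}

The rest of this section is algebraic. The matrices $K$, $K^c$, $W$ and the numbers $r_c\geq0$ need not come from a function $\psi$; we {\em define} $D_c$ by eq.\,(\ref{D}) and $\Phi$ by eq.\,(\ref{Kdot}). Multiplying the identity $D_c(x)M^c_{vx}=M_{ux}$ by $w_x$, or by $\Gamma_{vx}z_x$, and summing over $x$, we obtain for all vectors $w,z$
\begin{eqnarray}
(\eta_c,w)&=&(K^cD_cw)_v-(Kw)_u,\label{I1}\\
(\eta_c,z)&=&(Sz)_u-(S^cD_cz)_v-\xi_c(z),\label{I2}
\end{eqnarray}
where
$$\xi_c(z)=\sum_x(P_{ux}-P_{vx})\,M_{ux}\,z_x .$$
The terms $\xi_c$ contain only the matrix $K$ at the point $n$. They are the source of the stiffness of the ground state.

\begin{Proposition}\label{diss}
If $K\in\cC$ and eq.\,(\ref{R}) holds, then
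$$\sum_cr_c\,\xi_c(z)^2\geq(1-4\eps)\,\eps^{-2}\,(z,Vz).$$
\end{Proposition}
\Pf Write $K_{xy}=\sum_i\kappa^i_x\kappa^i_y$, let $\kappa^iz$ be the componentwise product, and put $\nabla a=a_u-a_v$. Then
$$\xi_c(z)=\nabla(Pz)-\sum_i\kappa^i_u\,\nabla\big(P(\kappa^iz)\big).$$
Since $K_{uu},K_{vv}\leq\eps$, for both orientations of the bond one has $|\xi_c|\geq\alpha_{uv}-\beta_{uv}$, where
$$\alpha_{uv}=|\nabla(Pz)|,\qquad\beta_{uv}=\Big(\eps\sum_i\big|\nabla\big(P(\kappa^iz)\big)\big|^2\Big)^{1/2}.$$
In the norm $\|\alpha\|^2=\sum_{\{u,v\}}J_{uv}\alpha_{uv}^2$, eqs.\,(\ref{P}), (\ref{VM}) give
$$\|\alpha\|^2=\eps^{-2}(z,Vz),\qquad\|\beta\|^2=\eps^{-1}(z,(K\circ V)z)\leq\eps^2\|\alpha\|^2 .$$
By eq.\,(\ref{R}) and the triangle inequality,
$$\sum_cr_c\xi_c^2\geq(1-2\eps)\,\|(\alpha-\beta)_+\|^2\geq(1-2\eps)(1-\eps)^2\|\alpha\|^2\geq(1-4\eps)\|\alpha\|^2 .$$
\fin

We shall use two elementary inequalities, valid for $X\geq0$ with $X_{vv}\leq\eps$ and for real $s,\xi$:
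\begin{equation}\label{CS}
(Xa)_v^2\leq\eps\,(a,Xa),\qquad\eps^{-1}s^2+(s\pm\xi)^2\geq\xi^2/(1+\eps).
\end{equation}

\begin{Proposition}\label{tang}
If $K\in\cC$, all $K^c\in\cC$ and eq.\,(\ref{R}) holds, then
\begin{eqnarray*}
(w,\Phi w)&\geq&(w,(W\circ M)w)-C\,\bar r\,|w|\,|Kw|,\\
-(z,(\Gamma\circ\Phi)z)&\geq&3\,(z,Vz)-(z,(\Gamma\circ W\circ M)z)-C\,\bar r\,|z|\,|Sz|,
\end{eqnarray*}
with $C$ depending only on the number of sites.
\end{Proposition}
\Pf The entries of $K$, $K^c$, $S$, $S^c$, $P$, $D_c$ are bounded by absolute constants. By eq.\,(\ref{I1}), up to terms bounded by $C|w||Kw|$, the coefficient of $r_c$ in $(w,\Phi w)$ is
$$(D_cw,K^cD_cw)-(K^cD_cw)_v^2,$$
which is non-negative by eq.\,(\ref{CS}). By eq.\,(\ref{I2}), up to terms bounded by $C|z||Sz|$, the coefficient of $r_c$ in $-(z,(\Gamma\circ\Phi)z)$ is
$$(D_cz,S^cD_cz)+\big((S^cD_cz)_v+\xi_c(z)\big)^2\geq\xi_c(z)^2/(1+\eps).$$
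It remains to apply Proposition~\ref{diss} and $(1-4\eps)\eps^{-2}\geq3(1+\eps)$. \fin

\section{Symmetry breaking}

Proposition~\ref{tang} says that on the boundary of $\cC$ the equation of motion points inwards. One may therefore argue as in Hamilton's maximum principle for systems~\cite{Ham}. Since the rates are unbounded, we first modify the potential at large $n$.

\begin{Proposition}\label{inv}
For the ground state of $H$, $K(n)\in\cC$ for all $n\in{\mathbb Z}^\Lambda$.
\end{Proposition}
\Pf {\em a) A Lipschitz potential.} Let $m>0$ be the lowest eigenvalue of $V$ and $q=n-\rho$. Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $R\geq2$, let $h_R$ be the $C^1$ function which equals $s^2/2$ for $|s|\leq2R^2$ and is affine on the two remaining half lines. Put
$$U_R=m\sum_xh_R(q_x)+\tfrac12\,\chi_R(q)\,(q,(V-m{\bf 1})q),\qquad\chi_R(q)=\chi\Big(\frac{\log|q|}{\log R}\Big).$$
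Then $U_R$ is non-negative and Lipschitz, and $U_R=U$ for $|q|\leq R$. The derivatives of $\chi_R$ of order $j=1,2$ vanish for $|q|\leq R$ and are bounded by $C|q|^{-j}/\log R$. Hence, for $|q|\leq R^2+2$, the second differences of $U_R$ are
$$W=\chi_RV+(1-\chi_R)\,m{\bf 1}+O(1/\log R),$$
uniformly in $q$. For $|q|>R^2+2$, $W$ is diagonal with entries in $[0,m]$. By eq.\,(\ref{VM}), if $R$ is large enough,
\begin{equation}\label{W}
W\circ M\geq0,\qquad\Gamma\circ W\circ M\leq2V
\end{equation}
for every $n$ and every $K\in\cC$.

{\em b) The evolution.} Let $X_s$ be the random walk which starts from $0$ and jumps by $c$ at rate $J_{uv}/2$, and let $\bar J=\sum_{\{u,v\}}J_{uv}$. The Feynman--Kac formula
\begin{equation}\label{FK}
\psi_t(n)=e^{t\bar J}\;{\mathbb E}\,\exp\Big(-\int_0^tU_R(n+X_s)\,ds\Big)
\end{equation}
solves the imaginary time equation with potential $U_R$ and $\psi_0=1$. If $\ell_R$ is the Lipschitz constant of $U_R$, then $|\log\psi_t(n+\delta_x)-\log\psi_t(n)|\leq\ell_Rt$. Thus, on bounded time intervals, $r_c$, $M_{xy}^{\pm1}$, $W$ and $\partial_tK$ are bounded uniformly in $n$.

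{\em c) Invariance of $\cC$.} With the Hilbert--Schmidt distance, put
$$\mu(t)=\sup_n\,{\rm dist}\,(K_t(n),\cC).$$
This function is continuous by b), and $\mu(0)=0$. It is enough to show that $\mu(t_0)=0$ implies $\mu=0$ on some interval $[t_0,t_1]$, $t_1>t_0$. Since the last inequality in eq.\,(\ref{mean}) is strict, we may choose $t_1$ so that eq.\,(\ref{R}) holds on that interval.

Fix $n$ and $t\in[t_0,t_1]$. Let $\tilde K,\tilde K^c$ be the points of $\cC$ nearest to $K,K^c$, and let $\tilde S,\tilde\Phi$ be computed from them, with the same $r_c$ and $W$. By b), $\|\Phi-\tilde\Phi\|\leq C\mu(t)$, with $C$ depending on $R$ and $t_1$ but not on $n$. By Proposition~\ref{tang} and eq.\,(\ref{W}), the form $\tilde\Phi$ is non-negative on the kernel of $\tilde K$, and the form $-\Gamma\circ\tilde\Phi$ is non-negative on the kernel of $\tilde S$.

If $K_*$ is an interior point of $\cC$ and $\sigma>0$, both inequalities become strict when $\tilde\Phi$ is replaced by $\Phi_\sigma=\tilde\Phi+\sigma(K_*-\tilde K)$. Hence $\tilde K+\tau\Phi_\sigma\in\cC$ for small $\tau>0$. Since $\tilde K$ is the nearest point, ${\rm Tr}\,(K-\tilde K)\Phi_\sigma\leq0$. Letting $\sigma\to0$, we get
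$$\frac d{dt}\,{\rm dist}\,(K_t(n),\cC)^2=2\,{\rm Tr}\,(K-\tilde K)\,\Phi\leq2C\mu(t)^2 .$$
Therefore $\mu(t)^2\leq2C\int_{t_0}^t\mu^2$, and $\mu=0$ on $[t_0,t_1]$ by Gronwall's lemma.

{\em d) The limits.} By dominated convergence, as $R\to\infty$ the function (\ref{FK}) converges pointwise to the same expression with $U$ in place of $U_R$. For the limit,
$$\psi_1(n)\leq e^{\bar J}\Big({\mathbb P}\big(\sup_{s\leq1}|X_s|>|q|/2\big)+e^{-m|q|^2/8}\Big),$$
so that $\psi_1\in\ell^2$. Then $e^{tE_0}\psi_t=e^{tE_0}e^{-(t-1)H}\psi_1$ converges, as $t\to\infty$, to a positive multiple of the ground state. The matrix $K$ does not depend on the normalization, and $\cC$ is closed. \fin

Part i) of Theorem~\ref{main} follows: one multiplies eq.\,(\ref{mean}) by $\psi(n)^2$ and sums over $n$.

The bounds on $K$ hold at every charge configuration, however improbable. This is why no separate treatment of vortices or of large fields is needed, and why the background charge plays no role.

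\section{Symmetry breaking and the energy spectrum}

From now on $\psi$ is the ground state, so that $\bar r=U-E_0$, $W=V$ and $\Phi=0$. Under multiplication by $\psi$, the operator $-(H-E_0)$ corresponds to the generator
$$\cL f=\sum_cr_c\,\nabla_cf,\qquad\nabla_cf=f(n+c)-f(n),$$
which is reversible with respect to $\psi^2$. We estimate its gap by an identity of Bochner type, in the spirit of~\cite{BE,BCDP}. Here gradients are measured with the configuration dependent matrix $K^{-1}+S^{-1}$. For this choice the uncontrolled terms cancel, and the constant is asymptotically sharp.

Proposition~\ref{tang}, applied to the lowest eigenvectors of $K$ and of $S$, gives with eq.\,(\ref{VM})
\begin{equation}\label{low}
K\geq(C\bar r)^{-1}{\bf 1},\qquad S\geq(C\bar r)^{-1}{\bf 1}.
\end{equation}
In particular, both matrices are invertible.

\begin{Proposition}\label{boch}
Let $f$ be a real function with $\cL f=-\lambda f$, and put
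$$g_x=f(n+\delta_x)-f(n),\qquad I=(g,K^{-1}g)+(g,S^{-1}g).$$
Then, at every $n$,
\begin{equation}\label{bochner}
\cL I+2\lambda I\geq2\,(1-8\eps)\,\omega\,I .
\end{equation}
\end{Proposition}
\Pf We subtract the equations for $f$ at $n+\delta_x$ and at $n$. By eq.\,(\ref{rates}),
\begin{equation}\label{g}
-\lambda g=\sum_cr_c\big(D_c(g^c-g)+\eta_c\,\nabla_cf\big).
\end{equation}
Moreover $\nabla_cf=g_u-g^c_v$, because $n+c+\delta_v=n+\delta_u$. Define
$$w=K^{-1}g,\qquad z=S^{-1}g,\qquad p_c=g^c-K^cD_cw,\qquad p_c'=g^c-S^cD_cz,$$
and $I_K=(g,w)$, $I_S=(g,z)$. Then
$$I_K^c=2\,(g^c,D_cw)-(D_cw,K^cD_cw)+(p_c,(K^c)^{-1}p_c),$$
and similarly for $I_S^c$. We take the scalar product of eq.\,(\ref{g}) with $2w$ and subtract the equation $(w,\Phi w)=0$. We do the same with $z$ and the right hand side of eq.\,(\ref{Sdot}). The terms $(g,D_cw)$ and $(g,D_cz)$ cancel, and there remains
\begin{eqnarray*}
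(\cL+2\lambda)I_K&=&\sum_cr_c\Big[(p_c,(K^c)^{-1}p_c)-2(\eta_c,w)\nabla_cf-(\eta_c,w)^2\Big]\\
&&+\;(w,(V\circ M)w),\\
(\cL+2\lambda)I_S&=&\sum_cr_c\Big[(p'_c,(S^c)^{-1}p'_c)-2(\eta_c,z)\nabla_cf+(\eta_c,z)^2\Big]\\
&&-\;(z,(\Gamma\circ V\circ M)z).
\end{eqnarray*}
By eqs.\,(\ref{I1}), (\ref{I2}),
$$(\eta_c,w)=-\nabla_cf-(p_c)_v,\qquad(\eta_c,z)=\nabla_cf+(p'_c)_v-\xi_c(z).$$
Hence the two square brackets are
$$(p_c,(K^c)^{-1}p_c)-(p_c)_v^2+(\nabla_cf)^2$$
and
$$(p'_c,(S^c)^{-1}p'_c)+\big((p'_c)_v-\xi_c(z)\big)^2-(\nabla_cf)^2 .$$
By eq.\,(\ref{CS}), their sum is at least $\xi_c(z)^2/(1+\eps)$. Proposition~\ref{diss} and eq.\,(\ref{VM}) then give
$$(\cL+2\lambda)I\geq(1-\eps)(w,Vw)+\Big(\frac{1-4\eps}{(1+\eps)\eps^2}-1-\eps\Big)(z,Vz)\geq(1-6\eps)\,Z,$$
where $Z=(w,Vw)+\eps^{-2}(z,Vz)$.

On the other hand, $I=(w,Sz)+(z,Sz)$, and $0\leq S\leq P\leq V/(\eps\omega)$ by eq.\,(\ref{B}). The Schwarz inequality gives
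$$(w,Sz)\leq\frac{(w,Vw)^{1/2}(z,Vz)^{1/2}}{\eps\,\omega}\leq\frac Z{2\omega},\qquad(z,Sz)\leq\frac{\eps Z}\omega .$$
Thus $2\omega I\leq(1+2\eps)Z$, and eq.\,(\ref{bochner}) follows from $(1-6\eps)/(1+2\eps)\geq1-8\eps$. \fin

We can now prove part ii) of Theorem~\ref{main}. Let $\psi'$ be a real eigenfunction with energy $E_0+\gamma$. We take $f=\psi'/\psi$ and $\lambda=\gamma$; since $f$ is not constant, $I$ does not vanish identically.

For each bond, $\psi(n+c)/\psi(n)\leq2\bar r/J_{uv}$ is polynomially bounded. By following a path of bonds from $o$ to $x$, so is $\psi(n)/\psi(n+\delta_x)$. Hence $\psi\,g$ decays faster than any power, and by eq.\,(\ref{low})
$$\sum_n\psi^2\,(1+\bar r)\,I<\infty .$$
Reversibility then gives $\sum_n\psi^2\cL I=0$. Summing eq.\,(\ref{bochner}) against $\psi^2$, we obtain $\gamma\geq(1-8\eps)\omega$. \fin

\section{Charge commutators. The Anderson mechanism}

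We return to eq.\,(\ref{noether}). For real $a,b$ consider the smeared charge, the smeared order parameter and their commutator:
$$Q=\sum_xa_xn_x,\qquad A=\sum_xb_x\sin\theta_x,\qquad F(t)=i\,\la\,[\,e^{itH}Qe^{-itH},A\,]\,\ra .$$
If $a=1$ on the support of $b$, then $Q$ generates the rotation of $A$ at time zero, and eq.\,(\ref{noether}) asks that $F$ become constant as the region grows. The following sum rule argument is standard~\cite{Wag}. It holds at any coupling, without eq.\,(\ref{G}).

\begin{Proposition}\label{sum}
Suppose that all $V_{xy}$ and $b_x$ are non-negative. Then $F(t)=\sum_j\nu_j\cos\lambda_jt$, where the $\lambda_j\geq\gamma$ are the non-zero eigenvalues of $H-E_0$, and
\begin{equation}\label{sumrule}
F(0)=\sum_xa_xb_x\la\cos\theta_x\ra,\qquad\sum_j\lambda_j|\nu_j|\leq(a,La)^{1/2}(b,Vb)^{1/2}.
\end{equation}
\end{Proposition}
\Pf In the charge representation $H$ and $Q$ are real, and $A$ is imaginary and antisymmetric. In a real eigenbasis of $H$, let $s_j$ and $-is'_j$ be the components of $Q\psi$ and $A\psi$. They give $\nu_j=2s_js'_j$, and the ground state does not contribute since $\la A\ra=0$. The value of $F(0)$ follows from $i[n_x,\sin\theta_x]=\cos\theta_x$. The double commutators with $H$ give
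$$2\sum_j\lambda_js_j^2=\sum_{\{u,v\}}J_{uv}(a_u-a_v)^2\la\cos(\theta_u-\theta_v)\ra\leq(a,La),$$
$$2\sum_j\lambda_js_j'^2=\sum_{x,y}b_xb_yV_{xy}\la\cos\theta_x\cos\theta_y\ra\leq(b,Vb),$$
and one concludes by the Schwarz inequality. \fin

The Coulomb potential of a network is a multiple of its Green function $G=L^{-1}$. We write $V=\omega_p^2\,G$; all the harmonic frequencies are then equal to the plasma frequency $\omega_p$. Let $G_*=\max_xG_{xx}$ be the largest effective resistance between a site and $o$.

Given a non-empty region ${\cal O}\subset\Lambda$, we take for $a$ its equilibrium potential, which is $1$ on ${\cal O}$, $0$ at $o$ and harmonic elsewhere. We take for $b$ its normalized equilibrium measure $La/(a,La)$. By the maximum principle for $L$, $b$ is a probability vector supported in ${\cal O}$, and $G_{xy}\geq0$.

\begin{Theorem}\label{coul}
Let $V=\omega_p^2\,G$ and $\eps=2(\omega_pG_*)^{1/2}\leq1/10$. Then, for every background charge, $\la\cos(\theta_u-\theta_v)\ra\geq1-2\eps$ for all $u,v\in\bL$, and
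$$(1-8\eps)\,\omega_p\leq\gamma\leq\omega_p/(1-2\eps).$$
Moreover, for every region ${\cal O}$,
\begin{equation}\label{osc}
F(0)\geq1-2\eps,\qquad|F(t)-F(0)\cos\omega_pt|\leq18\,\eps\,\omega_p|t| .
\end{equation}
\end{Theorem}
\Pf Since $B=\omega_pG$, eq.\,(\ref{G}) follows from
\begin{equation}\label{GG}
G\circ G\leq4\,G_*\,G ,
\end{equation}
which holds on any network. To prove it, write $G_{xy}=\sum_i\kappa^i_x\kappa^i_y$ and let $\phi=(G\circ G)w$. With the notation of Proposition~\ref{diss},
$$\phi_u-\phi_v=\sum_x(G_{ux}+G_{vx})(G_{ux}-G_{vx})\,w_x=\sum_i(\kappa^i_u+\kappa^i_v)\,\nabla\big(G(\kappa^iw)\big).$$
Since $\sum_i(\kappa^i_u+\kappa^i_v)^2\leq4G_*$ and $GLG=G$,
$$(\phi,L\phi)\leq4G_*\sum_i(\kappa^iw,G\,\kappa^iw)=4G_*\,(w,\phi).$$
Together with $(w,\phi)^2\leq(w,Gw)(\phi,L\phi)$, this gives eq.\,(\ref{GG}).

Theorem~\ref{main} now yields the order, the bound $F(0)\geq1-2\eps$, and $\gamma\geq\gamma_-\equiv(1-8\eps)\omega_p$. For our choice of $a$ and $b$, eq.\,(\ref{sumrule}) reads $\sum_j\lambda_j|\nu_j|\leq\omega_p$. Since $\sum_j|\nu_j|\geq F(0)$, the upper bound on $\gamma$ follows. Furthermore,
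$$\sum_j(\lambda_j-\gamma_-)\,|\nu_j|\leq\omega_p-(1-2\eps)\gamma_-\leq10\,\eps\,\omega_p .$$
Hence $|F(t)-F(0)\cos\gamma_-t|\leq10\,\eps\,\omega_p|t|$. As $F(0)\leq1$, replacing $\gamma_-$ by $\omega_p$ costs at most $8\eps\omega_p|t|$. \fin

Consider a finite region of ${\mathbb Z}^d$, $d\geq3$, whose exterior is identified with $o$, with nearest neighbour coupling $J$ and $V=e^2(-\Delta)^{-1}$, $\Delta$ the Dirichlet Laplacian. Then $\omega_p=e\sqrt J$ and $G_*\leq C_d/J$. Thus $\eps=O((e^2/J)^{1/4})$, whatever the size and shape of the region.

The result does not depend on a symmetry breaking boundary. On the torus $({\mathbb Z}/N{\mathbb Z})^d$ take the exactly $U(1)$ invariant Hamiltonian
$$\tfrac12\,e^2\,\big(n-\rho,(-\Delta)^{-1}(n-\rho)\big)-J\sum_{\la xy\ra}\cos(\theta_x-\theta_y),$$
where $(-\Delta)^{-1}$ annihilates the constants. In a sector of fixed total charge we may add a constant to $\rho$, so that $q=n-\rho$ is neutral. Then
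$$(q,(-\Delta)^{-1}q)=\sup_\phi\,\big[\,2(q,\phi)-(\phi,-\Delta\phi)\,\big],$$
and the supremum may be restricted to the $\phi$ which vanish at a chosen site $o$. After elimination of $n_o$ we obtain eq.\,(\ref{H}) with $V=e^2J\,G$. The effective resistances of the torus are bounded uniformly in $N$ for $d\geq3$. Hence, for small $e^2/J$, {\em in every charge sector the ground state has long range order and the gap is $e\sqrt J\,(1+O(\eps))$, uniformly in $N$}.

\section{Range of the potential and the Goldstone theorem}

We can now vary the range of the interaction. Let $d\geq3$ and $\Lambda=\{1,\dots,N\}^d$, $N\geq3$, with the exterior identified with $o$. Fix $\beta\geq1$. The nearest neighbour bonds carry arbitrary couplings between $J$ and $\beta J$, and the other couplings vanish. Let $V_{xy}=e^2\,\cV(x-y)$, where $\cV\geq0$ is even and its Fourier transform satisfies
\begin{equation}\label{class}
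\beta^{-1}\varphi(|k|)\leq\hat\cV(k)\leq\beta\,\varphi(|k|),\qquad k\in[-\pi,\pi]^d .
\end{equation}
Here $\varphi$ is any positive function on $(0,\infty)$ such that $\varphi(1)=1$, $\varphi(s)$ is non-increasing and $s^2\varphi(s)$ is non-decreasing. This class extends from contact interactions, $\varphi=1$, to Coulomb tails, $\varphi=s^{-2}$. We put
$$\omega_R=e\sqrt J\;R^{-1}\,\varphi(1/R)^{1/2},$$
which is a non-increasing function of $R$.

For $3R\leq N$, let ${\cal O}_R$ be a cube of side $R$ such that the concentric cube of side $3R$ lies in $\Lambda$. We denote by $F_R$ the commutator of Sect.\,6 with $b$ the uniform probability on ${\cal O}_R$ and $a_x=(1-{\rm dist}_\infty(x,{\cal O}_R)/R)_+$.

\begin{Theorem}\label{range}
There are constants $c,C>0$, depending only on $d$ and $\beta$, such that for $e^2/J\leq c$, for all $N$ and for every background charge:

i) $\la\cos\theta_x\ra\geq1-C(e^2/J)^{1/4}\geq4/5$ for all $x\in\Lambda$;

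ii) $c\,\omega_N\leq\gamma\leq C\,\omega_N$;

iii) $F_R(0)\geq4/5$ and, for all $t$ and all $T>0$,
$$|F_R(t)-F_R(0)|\leq C\,\omega_R|t|,\qquad\Big|\frac1T\int_0^TF_R(t)\,dt\Big|\leq\frac{C\,\omega_R}{\omega_N^2\,T}.$$
\end{Theorem}
\Pf In this proof the constants depend only on $d$ and $\beta$. Let $\ell(k)=\sum_i2(1-\cos k_i)$, which is comparable to $|k|^2$ on $[-\pi,\pi]^d$. Let $L_0$ and $\cG$ be the compressions to $\Lambda$ of $-\Delta$ and of $(-\Delta)^{-1}$ on ${\mathbb Z}^d$. The inverse of the compression of a positive operator is at most the compression of its inverse. Hence $L\geq JL_0\geq J\cG^{-1}$. The assumptions on $\varphi$ imply
\begin{equation}\label{phi}
\varphi(s')\leq\varphi(s)\,(1+s^2/s'^2)\qquad\mbox{for all }s,s'>0 .
\end{equation}

We first check eq.\,(\ref{G}). Eq.\,(\ref{phi}) with $s=1$ gives $V\leq Ce^2\cG$. Then $JB\cG^{-1}B\leq BLB\leq Ce^2\cG$, that is, $(\cG^{-1/2}B\cG^{-1/2})^2\leq Ce^2/J$. Thus $B\leq C(e^2/J)^{1/2}\cG$. Next, by eq.\,(\ref{phi}) and $\ell(k)\leq2\ell(p)+2\ell(k-p)$,
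$$\int\frac{\hat\cV(p)}{\ell(k-p)}\,d^dp\leq C\varphi(|k|)\int\Big(\frac1{\ell(k-p)}+\frac1{\ell(p)}\Big)\,d^dp\leq C\,\hat\cV(k),$$
because $d\geq3$. Therefore $\cG\circ V\leq CV$, and eq.\,(\ref{G}) holds with $\eps=C(e^2/J)^{1/4}$. For small $c$, Theorem~\ref{main} gives i), $F_R(0)\geq4/5$ and $\gamma\geq\omega/5$.

We now bound $\omega$ from below. Eq.\,(\ref{phi}) with $s'=1/N$ gives $\hat\cV(k)\geq C^{-1}\varphi(1/N)/(1+N^2\ell(k))$. Since $N^2L_0\geq C^{-1}$,
$$V\geq C^{-1}e^2\varphi(1/N)\,(1+N^2L_0)^{-1}\geq C^{-1}e^2\varphi(1/N)\,N^{-2}L_0^{-1}\geq C^{-1}\omega_N^2\,L^{-1}.$$
Hence $\omega\geq C^{-1}\omega_N$.

Finally we apply Proposition~\ref{sum}. One has $(a,La)\leq CJR^{d-2}$. By eq.\,(\ref{phi}) with $s=1/R$, and $\cG_{xy}\leq C(1+|x-y|)^{2-d}$,
$$(b,Vb)\leq Ce^2\varphi(1/R)\,\big[(b,b)+R^{-2}(b,\cG b)\big]\leq Ce^2\varphi(1/R)\,R^{-d}.$$
Thus $\sum_j\lambda_j|\nu_j|\leq C\omega_R$. The first inequality of iii) follows at once. The second follows from $|T^{-1}\int_0^T\cos\lambda_jt\,dt|\leq\lambda_j/(\gamma^2T)$. Taking $R$ to be the integer part of $N/3$, we get $\frac45\gamma\leq\gamma F_R(0)\leq C\omega_R\leq C\omega_N$. \fin

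The symmetry is broken for all these potentials, and its consequences depend only on the limit of $s^2\varphi(s)$ as $s\to0$.

If the limit is zero, then $\omega_R\to0$. The commutator $F_R$ becomes independent of time as $R\to\infty$, uniformly in $N$, and the gap closes, as in the Goldstone theorem.

If the limit is positive, the gap is bounded below uniformly in $N$. The commutator is at least $4/5$ at $t=0$, while its time average tends to zero uniformly in $R$ and $N$. Thus the relation between symmetry and charge fails.

For example, let $d=3$ and $\cV(x)=|x|^{-\alpha}$ for $x\neq0$, with a sufficiently large self-energy $\cV(0)$. For $1\leq\alpha<3$, eq.\,(\ref{class}) holds with $\varphi(s)=s^{\alpha-3}$, and the gap is of order $N^{-(\alpha-1)/2}$. For $\alpha>3$ it is of order $N^{-1}$. The critical decay is therefore $|x|^{-1}$, as anticipated in~\cite{MS}.

The results concern the phase model at zero temperature and small, volume independent, coupling. They are uniform bounds in finite volume, with the order parameter in $F$ averaged over the region. In particular, they give a gap in the Fourier spectrum of any infinite volume limit of the truncated two point functions of bounded observables. We have not constructed the infinite volume dynamics, and the method does not cover the fermionic models, BCS and jellium, also mentioned in~\cite{MS}.

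\end{document}
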